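\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts,paralist,hyperref}
\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GG}{\mathbb{G}}\newcommand{\PP}{\mathbb{P}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
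\newcommand{\ST}{\overline{\mathrm{ST}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\pagestyle{plain}

\title{Generic Criteria for Good Moduli Spaces\\{\tiny Punctured Surfaces, Limits and Complete Quotients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\Theta$-reductivity is redundant in the existence theorem for proper good moduli spaces, and that the two remaining conditions need only be tested on generic families. The valuative statements hold over every noetherian base.
\end{abstract}
\maketitle

\section{Introduction}

A variety is complete as soon as every punctured arc in a chosen dense open subset has exactly one limit. The known criteria for good quotients and good moduli spaces ask for much more. Alper and Easton \cite{ae}, following Bia\l ynicki-Birula and \'Swi\k{e}cicka \cite{bbs}, assume that good moduli spaces already exist Zariski-locally, and glue them. The theorem of Alper, Halpern-Leistner and Heinloth \cite{ahh} produces a proper good moduli space in characteristic zero from three conditions: existence of limits, S-completeness and $\Theta$-reductivity. The first two express existence and uniqueness of limits, while the third has no counterpart for varieties. Our aim is to prove that the third condition follows from the other two, and that these two can be checked generically (Theorem \ref{thm-proper}).

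Section \ref{sec-dictionary} fixes the language. Let $\cX$ be an algebraic stack of finite type with affine diagonal over a noetherian scheme $S$, and let $(R,\fm)$ be a discrete valuation ring (DVR) with fraction field $K$. A \emph{model} of $x\in\cX(K)$ is an extension of $x$ to $R$, and $x$ \emph{has a limit} if it acquires a model over an extension of $R$. Two models are \emph{joined} if they are connected by a map from the test stack $\ST_R$. Thus $\cX$ is S-complete when any two models of the same point are joined.

In Section \ref{sec-extensions} we reduce this to linear algebra. Take $S$ affine, fix a smooth presentation $U\to\cX$ with $U$ affine, and let $A(\xi)$ be the coordinate ring of the pullback of $U$ along $\xi$.

\begin{thm}\label{thm-linear}
Two models $\xi_1,\xi_2$ of $x\in\cX(K)$ are joined if and only if $1\notin\fm A(\xi_1)+\fm A(\xi_2)$ in $A(x)$.
\end{thm}

A failure of S-completeness is therefore witnessed by a single equation. Section \ref{sec-generic} shows that such an equation can be moved into any dense open substack:

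\begin{thm}\label{thm-generic}
Let $\cU\subseteq\cX$ be a dense open substack. If, for every $R$, any two models of a $K$-point of $\cU$ are joined in $\cX$, then $\cX$ is S-complete.
\end{thm}

\noindent Gori, Modin and Pernice \cite[\S4.1]{gmp} recently proved a generic criterion for S-completeness for locally reductive stacks. Here nothing is assumed about stabilizers or local structure. Closed points of an S-complete stack have geometrically reductive stabilizers \cite[\S3.5]{ahh}, so reductivity at the boundary becomes a \emph{consequence} of the behavior of generic families.

Section \ref{sec-limits} treats the existence of limits. In Section \ref{sec-existence} we remove $\Theta$-reductivity:

\begin{thm}\label{thm-theta}
Let $f:\cX\to\cY$ be a morphism of locally noetherian algebraic stacks which is of finite type and has affine diagonal. If $f$ is S-complete and universally closed, then $f$ is $\Theta$-reductive.
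\end{thm}

\noindent Applications of \cite{ahh} have verified the two conditions by separate arguments; see for instance \cite{abhx} for Fano varieties and \cite[Thms.~A and B]{gmp} for curves. Our main result combines Theorems \ref{thm-generic} and \ref{thm-theta} with a generic test for limits. Write $\cX_d$ for the locally closed locus where the stabilizer has dimension $d$.

\begin{thm}\label{thm-proper}
Choose dense open substacks $\cU\subseteq\cX$ and $\cU_d\subseteq\cX_d$. Consider the following conditions, imposed for every DVR $R$ over $S$:
\begin{enumerate}
\item[\upshape (E)] every $K$-point of every $\cU_d$ has a limit in $\cX$;
\item[\upshape (J)] any two models of a $K$-point of $\cU$ are joined in $\cX$.
\end{enumerate}
They hold if and only if $\cX$ is S-complete and $\Theta$-reductive and all of its $K$-points have limits. If $S$ is a $\QQ$-scheme, they hold if and only if $\cX$ admits a good moduli space that is proper over $S$. If $S=\Spec k$ with $k$ algebraically closed, it suffices to test them for $R=k[[\pi]]$.
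\end{thm}

\noindent The smaller strata cannot be left out of (E); see Example \ref{ex-strata}. Without properness, what remains of $\Theta$-reductivity is a topological condition, namely the closedness of the sets $F(\cZ)$ introduced in \cite[\S6]{ae}:

\begin{thm}\label{thm-separated}
If $S$ is a $\QQ$-scheme, the following are equivalent:
\begin{enumeratei}
\item $\cX$ admits a good moduli space that is separated over $S$;
\item {\upshape (J)} holds, and $F(\cZ)$ is closed for every $R$ and every closed substack $\cZ\subseteq\cX_R$;
\item {\upshape (J)} holds, and whenever $x\in\cX(K)$ has a limit, so does every $z\in\cX(K)$ in the closure of $x$ in $\cX_K$.
\end{enumeratei}
\end{thm}

\noindent This should be compared with \cite[Prop.~6.17]{ae}, where local good moduli spaces are assumed in place of (J).

\begin{remark}
The passage from valuative conditions to a moduli space is the theorem of \cite{ahh}, which we quote. In positive and mixed characteristic, (E) and (J) therefore give a proper adequate moduli space provided $\cX$ is locally reductive. We do not remove that hypothesis; see \cite{ah} for a discussion of it.
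\end{remark}

\subsection*{Notation}
Except in Theorem \ref{thm-theta}, $\cX$ is of finite type over the noetherian scheme $S$, with affine diagonal. All DVRs lie over $S$, and $\pi$ denotes a uniformizer. An extension of DVRs is an injective local homomorphism, not necessarily finite. Valuative statements are local on $S$, so in proving them we take $S=\Spec\Lambda$. We fix a smooth surjection $p:U=\Spec B\to\cX$ and write $\cR=U\times_{\cX}U=\Spec C$.

We often use the following fact \cite[Tag 00PH]{stacks}. Let $E$ be a noetherian local domain which is not a field, and let $L$ be a finitely generated extension of its fraction field. Then $E$ is dominated by a DVR with fraction field $L$.

\section{Valuative criteria vs.\ functions on a presentation}\label{sec-dictionary}

Give $s$ weight $1$ and $t$ weight $-1$, and set
$$\ST_R=[\Spec (R[s,t]/(st-\pi))/\GG_m],\qquad \Theta_R=[\Spec R[t]/\GG_m].$$
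Each has a unique closed point $0$. A morphism $\ST_R\setminus0\to\cX$ is a pair of models of one $K$-point. A morphism $\Theta_R\setminus0\to\cX$ is a pair $(\xi,g)$, where $g:\Theta_K\to\cX$ and $\xi$ is a model of $g(1)$.

\begin{defn}
Two models are \emph{joined} if the corresponding morphism extends to $\ST_R$. The stack $\cX$ is \emph{S-complete} (resp., \emph{$\Theta$-reductive}) if, for every $R$, every morphism from $\ST_R\setminus0$ (resp., $\Theta_R\setminus0$) to $\cX$ extends over $0$. For a morphism of stacks, one imposes the analogous lifting properties.
\end{defn}

Extensions are unique when they exist, because the diagonal is affine. We will use the existence theorem in the following form.

\begin{thm}[{\cite[Thms.~A and 5.4]{ahh}}]\label{thm-ahh}
If $S$ is a $\QQ$-scheme, then $\cX$ admits a good moduli space $X$ separated over $S$ if and only if $\cX$ is S-complete and $\Theta$-reductive. In that case, $X$ is proper over $S$ if and only if every $K$-point of $\cX$ has a limit. For arbitrary $S$ and locally reductive $\cX$, the same holds for adequate moduli spaces.
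\end{thm}

For a morphism $\xi:\Spec V\to\cX$, the fiber product $\Spec V\times_{\cX}U$ is affine. Its coordinate ring $A(\xi)$ is smooth and faithfully flat over $V$, and its formation commutes with base change. If $\xi=p(u)$, then $A(\xi)=V\otimes_BC$. For a subset $M$ of a $K$-algebra, let $\fm M$ denote the set of finite sums $\sum r_im_i$ with $r_i\in\fm$ and $m_i\in M$. Our arguments rest on the following dictionary. Its last two lines are proved in Sections \ref{sec-limits} and \ref{sec-extensions}.

\begin{center}
\begin{tabular}{c|c}
{\bf Geometry of $\cX$} & {\bf Functions on the presentation}\\ \hline
point $x\in\cX(K)$ & $K$-algebra $A(x)$, with a map $B\to A(x)$\\
model $\xi$ of $x$ & $R$-subalgebra $A(\xi)\subseteq A(x)$\\
$x$ has a limit & $1\notin\fm B$ in $A(x)$\\
$\xi_1$ and $\xi_2$ are joined & $1\notin\fm A(\xi_1)+\fm A(\xi_2)$
\end{tabular}
\end{center}

\begin{example}
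Let $G$ be a smooth linearly reductive group over a field $k$, and take $\cX=BG$, $U=\Spec k$ and $R=k[[\pi]]$. An element $\gamma\in G(K)$ gives two models, whose algebras are $R[G]$ and $\gamma\cdot R[G]$. The Reynolds operator $K[G]\to K$ sends $1$ to $1$ and maps both algebras into $R$. So the two models are joined.
\end{example}

\section{Extensions vs.\ affine morphisms}\label{sec-extensions}

Let $P$ be either $R[s,t]/(st-\pi)$ or $R[t]$. Let $\fn=(a,b)$ be the maximal ideal $(s,t)$ or $(\pi,t)$, respectively. The ring $P$ is regular of dimension two. Put $Y=\Spec P$ and $Y^\circ=Y\setminus\{\fn\}$. The sequence $0\to P\to P_a\oplus P_b\to P_{ab}$ is exact, so
\begin{equation}\label{eq-hartogs}
N=\Gamma(Y^\circ,\widetilde N)\quad\text{for every flat $P$-module $N$.}
\end{equation}

\subsection*{Flatness}
The following converse is standard; we include its proof.

\begin{lem}\label{lem-flat}
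If $\cF$ is a flat quasi-coherent sheaf on $Y^\circ$, then $Q=\Gamma(Y^\circ,\cF)$ is flat over $P$.
\end{lem}

\begin{proof}
An element of $Q$ killed by $a$ and $b$ is zero. If $aq_1+bq_2=0$, then $q_2/a$ and $-q_1/b$ glue to a section $q$ with $(q_1,q_2)=(-bq,aq)$. The Koszul complex therefore gives $\Tor_i(Q,P/\fn)=0$ for $i>0$.

We show by descending induction that $\Tor_i(Q,-)=0$ for $i>0$. This is clear for $i\geq3$. Suppose it holds for $i+1$. It suffices to treat $P/\fp$ for a prime $\fp\neq\fn$. Choose $c\in\fn\setminus\fp$. Multiplication by $c$ is injective on $P/\fp$, hence on $\Tor_i(Q,P/\fp)$ by the inductive hypothesis. But $\widetilde Q|_{Y^\circ}=\cF$ is flat, so every element of this module is killed by a power of $c$. Thus the module vanishes.
\end{proof}

\subsection*{The dichotomy}
For torsors, it is known that extension across the puncture amounts to faithful flatness of the ring of functions on the total space \cite[Lem.~6.4]{anschutz}. It is also known that a nontrivial affine-linear bundle on a punctured regular local surface has affine total space \cite[Thm.~6.3]{brenner}. The next proposition is a version of these facts for morphisms to stacks. It requires no finite generation hypothesis.

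\begin{prop}\label{prop-dichotomy}
Let $f:[Y^\circ/\GG_m]\to\cX$ be a morphism. Put $W=Y^\circ\times_{\cX}U$ and $Q=\Gamma(W,\oh_W)$. The following are equivalent:
\begin{enumeratei}
\item $f$ extends to $[Y/\GG_m]$;
\item $1\notin\fn Q$;
\item $W$ is not affine.
\end{enumeratei}
\end{prop}

\begin{proof}
The morphism $W\to Y^\circ$ is affine, smooth and surjective. If $W$ is affine, then $\Spec Q=W$ has no point over $\fn$, so $\fn Q=Q$. Conversely, $W$ is covered by the affine opens $W_a$ and $W_b$, so it is affine if $a$ and $b$ generate the unit ideal of $Q$. Thus (ii) and (iii) are equivalent.

If $f$ extends, then $Y\times_{\cX}U$ is affine and faithfully flat over $Y$. By \eqref{eq-hartogs} its coordinate ring is $Q$, and (ii) follows.

Now assume (ii), and let $V=\Spec Q$. The restriction of $V$ to $Y^\circ$ is $W$. By Lemma \ref{lem-flat} and (ii), $V\to Y$ is faithfully flat. Since $U$ is affine, $W\to U$ extends to $V\to U$. The affine schemes $V\times_YV$ and $V\times_U\cR$ are both flat over $Y$, and their restrictions to $Y^\circ$ are
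$$W\times_{Y^\circ}W=W\times_{\cX}U=W\times_U\cR.$$
By \eqref{eq-hartogs} they are isomorphic, compatibly with the first projections to $V$. Hence $V\times_YV\to V$ is smooth. By faithfully flat descent, $V\to Y$ is smooth.

We now have $\GG_m$-invariant morphisms $V\to U$ and $V\times_YV\to\cR$. They are compatible with source, target and composition. Indeed, these are identities between maps from flat affine $Y$-schemes to affine schemes, and they hold over $Y^\circ$. Descent along the smooth cover $[V/\GG_m]\to[Y/\GG_m]$ gives a morphism $[Y/\GG_m]\to\cX$ extending $f$.
\end{proof}

It remains to make condition (ii) explicit for the two test stacks.

\medskip\noindent{\bf Theorem \ref{thm-linear}.} {\em Two models $\xi_1,\xi_2$ of $x\in\cX(K)$ are joined if and only if $1\notin\fm A(\xi_1)+\fm A(\xi_2)$ in $A(x)$.}

\begin{proof}
Write $A_i=A(\xi_i)$. Inside the graded ring $A(x)[s^{\pm1}]$, in which $t=\pi/s$, we have
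$$Q=A_1[s^{\pm1}]\cap A_2[t^{\pm1}],\qquad Q_n=s^n(A_1\cap\pi^{-n}A_2).$$
The degree zero part of $\fn Q$ is therefore
$$sQ_{-1}+tQ_1=(A_1\cap\pi A_2)+(\pi A_1\cap A_2).$$
If $1=a_1+a_2$ with $a_i\in\pi A_i$, then automatically $a_1\in A_2$ and $a_2\in A_1$. So $1\in\fn Q$ if and only if $1\in\pi A_1+\pi A_2$. Now apply Proposition \ref{prop-dichotomy}.
\end{proof}

For $g:\Theta_K\to\cX$, let $A(g)$ denote the algebra attached to the composite $\Aff^1_K\to\Theta_K\to\cX$. If $x=g(1)$, then $A(g)\subseteq A(g)[1/t]=A(x)[t^{\pm1}]$.

\begin{cor}\label{cor-theta}
If $(\xi,g):\Theta_R\setminus0\to\cX$ does not extend, then $1=\alpha+tc$ in $A(x)[t^{\pm1}]$ for some $\alpha\in\fm A(\xi)$ and $c\in A(g)$.
\end{cor}

\begin{proof}
Here $Q=A(\xi)[t^{\pm1}]\cap A(g)$, and $1\in\pi Q_0+tQ_1$ by Proposition \ref{prop-dichotomy}.
\end{proof}

Note that the relations in Theorem \ref{thm-linear} and Corollary \ref{cor-theta} persist under extensions of $R$.

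\section{Generic models}\label{sec-generic}

One lemma serves for both generic criteria. Let $\Lambda_0$ be a noetherian ring and $\Lambda_1$ a finitely generated $\Lambda_0$-algebra. Let $D$ be a $\Lambda_1$-algebra, and let $M\subseteq D$ be a subset generating $D$ as a $\Lambda_1$-module.

\begin{defn}
A \emph{test} is a DVR $R$ over $\Lambda_0$ together with a $\Lambda_0$-algebra map $\varphi:\Lambda_1\to K$. It is \emph{obstructed} if $1\in\fm M$ in $K\otimes_{\Lambda_1}D$.
\end{defn}

\begin{lem}\label{lem-move}
Let $\Omega\subseteq\Spec\Lambda_1$ be a dense open subset. If there is an obstructed test, then there is one for which $\Spec K$ maps into $\Omega$. If $\Lambda_0$ is finitely generated over an algebraically closed field $k$, the new test can be taken with $R$ equal to the $k$-algebra $k[[\pi]]$.
\end{lem}

\begin{proof}
Write $1=\sum_{i=1}^nr_i\otimes m_i$ with $r_i\in\fm$ and $m_i\in M$. Extend $\varphi$ to $\Lambda_2=\Lambda_1[x_0,\dots,x_n]$ by $x_0\mapsto\pi$ and $x_i\mapsto r_i$, and let $\fp$ be the kernel. The element $1-\sum x_im_i$ of $D_2=\Lambda_2\otimes_{\Lambda_1}D$ vanishes in $K\otimes_{\Lambda_2}D_2$, hence in $\kappa(\fp)\otimes_{\Lambda_2}D_2$. Since $M$ generates $D_2$ over $\Lambda_2$, there are $h\in\Lambda_2\setminus\fp$, $y_j\in\fp$ and $m'_j\in M$ such that
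\begin{equation}\label{eq-spread}
1=\sum x_im_i+\sum (y_j/h)\,m'_j\quad\text{in }D_2[1/h].
\end{equation}

Choose a minimal prime $\fq\subseteq\fp$ of $\Lambda_2$, and set $\Lambda_3=(\Lambda_2/\fq)[1/h]$. Let $E\subseteq\Lambda_3$ be the $\Lambda_0$-subalgebra generated by $x_0,\dots,x_n$ and the $y_j/h$. Let $I\subseteq E$ be the ideal generated by these same elements. The map $\varphi$ factors through $\Lambda_3$, with $\varphi(E)\subseteq R$ and $\varphi(I)\subseteq\fm$. Thus $I\neq E$. Also $I\neq0$, since $\varphi(x_0)\neq0$.

Localize $E$ at a prime containing $I$, and dominate the result by a DVR $R'$ with the same fraction field $L$ as $\Lambda_3$. Then $R'$ and $\Lambda_1\to L$ form a test, which is obstructed by \eqref{eq-spread}. The kernel $\fq\cap\Lambda_1$ of $\Lambda_1\to L$ is a minimal prime, so it lies in $\Omega$.

For the last assertion, let $\Omega_3\subseteq\Spec\Lambda_3$ be the preimage of $\Omega$. Its image in the variety $\Spec E$ contains a dense open subset. Choose an irreducible curve which meets that subset and passes through a closed point $e\in V(I)$. The generic point of the curve lifts to a point of $\Omega_3$ whose residue field is finite over the function field of the curve. Complete this residue field at a place centered at $e$. We obtain a test over $k[[\pi]]$, again obstructed by \eqref{eq-spread}.
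\end{proof}

\noindent{\bf Theorem \ref{thm-generic}.} {\em Let $\cU\subseteq\cX$ be a dense open substack. If, for every $R$, any two models of a $K$-point of $\cU$ are joined in $\cX$, then $\cX$ is S-complete.}

\begin{proof}
Take $\Lambda_0=B\otimes_\Lambda B$ and $\Lambda_1=C$. Let $D$ be the coordinate ring of $U\times_{\cX}U\times_{\cX}U$, viewed as a $C$-algebra through $\mathrm{pr}_{12}$, and put
$$M=\mathrm{pr}_{13}^*C\cup\mathrm{pr}_{23}^*C.$$
Since $D=C\otimes_BC$, the set $M$ generates $D$ as a $C$-module.

A test consists of $u_1,u_2\in U(R)$ and an isomorphism $p(u_1)_K\cong p(u_2)_K$. It thus gives two models of a point $x$. We have $K\otimes_CD=A(x)$, and $A(p(u_i))$ is the $R$-span of the image of $\mathrm{pr}_{i3}^*C$. By Theorem \ref{thm-linear}, a test is obstructed exactly when its two models are not joined.

Suppose some pair of models $\xi_1,\xi_2$ is not joined. By Theorem \ref{thm-linear}, this remains so after any extension of $R$. Both models lift to $U$ over the local ring of $A(\xi_1)\otimes_RA(\xi_2)$ at a generic point of the closed fiber, and this local ring is a DVR. So an obstructed test exists. The preimage $\Omega\subseteq\cR$ of $\cU$ is dense, because $\cR\to\cX$ is smooth. Lemma \ref{lem-move} now contradicts the hypothesis.
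\end{proof}

\begin{remark}\label{rem-k}
If $S=\Spec k$ with $k$ algebraically closed, the proof uses the hypothesis only for $R=k[[\pi]]$.
\end{remark}

\section{Limits}\label{sec-limits}

For a constructible subset $O\subseteq U_K$, an \emph{integral point} of $O$ is an $R$-morphism $\Spec R'\to U_R$ whose generic point lands in $O$, where $R'$ is an extension of $R$.

\begin{lem}\label{lem-integral}
Let $J\subseteq B\otimes_\Lambda K$ be an ideal defining the closure of $O$ in $U_K$. The following are equivalent:
\begin{enumeratei}
\item $O$ has an integral point;
\item the closure of $O$ in $U_R$ meets the closed fiber;
\item $1\notin\fm B+J$.
\end{enumeratei}
\end{lem}

\begin{proof}
Let $N$ be the image of $B\otimes_\Lambda R$ in $(B\otimes_\Lambda K)/J$. Then $\Spec N$ is the closure of $O$ in $U_R$, and both (ii) and (iii) say that $\pi N\neq N$. Clearly (i) implies (ii).

Conversely, choose a prime of $N$ containing $\pi$ and a minimal prime $\fq$ below it. As $N$ is torsion-free, $\pi\notin\fq$. So $\fq$ is a generic point of $V(J)$, and it lies in $O$ because $O$ is constructible. A DVR dominating the corresponding local ring of $N/\fq$ gives an integral point.
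\end{proof}

For $x\in\cX(K)$, let $O_x\subseteq U_K$ be the image of $\Spec A(x)$. It is constructible, and it is the preimage of the point $x\in|\cX_K|$. Any model lifts to $U$ after an extension of $R$. Any point of $O_x$ becomes isomorphic to $x$ after a finite extension of its residue field. Hence $x$ has a limit if and only if $O_x$ has an integral point. Since $p$ is open, we obtain:

\begin{cor}\label{cor-limit}
A point $x\in\cX(K)$ has a limit if and only if its closure in $\cX_R$ meets the closed fiber. In particular, $x$ has a limit if some $y\in\cX(K)$ in its closure does. \qed
\end{cor}

We also recall that if $y\in\cX(K)$ lies in the closure of $x$ in $\cX_K$ and $y\neq x$ in $|\cX_K|$, then
\begin{equation}\label{eq-dim}
\dim\Aut(y)>\dim\Aut(x).
\end{equation}
Indeed, on a component of $U$ where $p$ has relative dimension $n$, the set $O_x$ has pure dimension $n-\dim\Aut(x)$, and $O_y\subseteq\overline{O_x}\setminus O_x$.

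Let $\Gamma\subseteq U\times_SU$ denote the scheme-theoretic image of $\cR$.

\begin{lem}\label{lem-closure}
Suppose $\cX$ is S-complete. If $F$ is a field and $(u,w)\in\Gamma(F)$, then the closures of $p(u)$ and $p(w)$ in $\cX_F$ intersect.
\end{lem}

\begin{proof}
Taking closures commutes with field extensions, so the conclusion depends only on the image $\gamma\in\Gamma$ of $(u,w)$. This point is a specialization of the image of a point of $\cR$. Hence there are a DVR $V$ and a morphism $\Spec V\to\Gamma$ which sends the closed point to $\gamma$ and lifts to $\cR$ at the generic point. (If $\gamma$ itself lifts to $\cR$, take a constant morphism.)

This gives two models of one point, and they are joined by a morphism $\ST_V\to\cX$. Restricting to the two axes of the closed fiber shows that both special fibers specialize to the image of $0$.
\end{proof}

\begin{prop}\label{prop-limits}
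Suppose $\cX$ is S-complete and satisfies {\upshape (E)}. Then every $K$-point of $\cX$ has a limit. If $S=\Spec k$ with $k$ algebraically closed, it is enough to assume {\upshape (E)} for $R=k[[\pi]]$.
\end{prop}

\begin{proof}
The dimension of the stabilizer is bounded and upper semicontinuous. By descending induction on $d$, assume that limits exist, for all DVRs, at points with stabilizer of dimension greater than $d$. Let $x\in\cX_d(K)$.

Replace $\cX$ by the reduced closure of $\cX_d$. This preserves S-completeness, because $\ST_R$ is integral. Now all stabilizers have dimension at least $d$, and $\cU_d$ is a dense open substack. After extending $R$, we may assume $x=p(u)$ with $u\in U(K)$.

Apply Lemma \ref{lem-move} with $\Lambda_0=\Lambda$, $\Lambda_1=B$ and $\Spec D=\Gamma$. Here $D$ is a $B$-algebra through the first projection, and $M$ is the image of $B$ under the second. Since $D$ is a quotient of $B\otimes_\Lambda B$, the set $M$ generates $D$ over $B$. A test is a DVR together with a point $v\in U(K)$. By Lemma \ref{lem-integral}, it is obstructed exactly when the fiber $\Gamma_v\subseteq U_K$ has no integral point.

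The fiber $\Gamma_v$ contains $O_{p(v)}$. By (E), no test with $v$ in the dense open subset $p^{-1}(\cU_d)$ is obstructed. So no test is obstructed at all. After extending $R$, we therefore find $w\in U(R)$ with $(u,w_K)\in\Gamma(K)$.

Put $x'=p(w)_K$. By Lemma \ref{lem-closure}, the closures of $x$ and $x'$ in $\cX_K$ intersect. After a further extension of $R$, their intersection contains a $K$-point $y$. If $\dim\Aut(y)>d$, then $y$ has a limit by induction, and so does $x$ by Corollary \ref{cor-limit}. If $\dim\Aut(y)=d$, then \eqref{eq-dim} forces $x=y=x'$ in $|\cX_K|$. In that case $x$ has a limit because $x'$ does.
\end{proof}

\section{Existence of good moduli spaces}\label{sec-existence}

The next proposition links the two test stacks. Its idea is that the points $g(\pi^n)$ are all isomorphic to $g(1)$, but converge $\pi$-adically to $g(0)$. A model of $g(0)$ thus produces many new models of $g(1)$, to which S-completeness applies.

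\begin{prop}\label{prop-theta}
Suppose $\cX$ is S-complete, and let $(\xi,g):\Theta_R\setminus0\to\cX$ be a morphism. If $g(0)\in\cX(K)$ has a limit, then $(\xi,g)$ extends to $\Theta_R$.
\end{prop}

\begin{proof}
Suppose not, and put $x=g(1)$. By Corollary \ref{cor-theta},
\begin{equation}\label{eq-witness}
1=\alpha+tc,\qquad \alpha\in\fm A(\xi),\quad c\in A(g).
\end{equation}
This relation survives extensions of $R$. We may therefore assume that $R$ is complete and that $g(0)\cong p(w)_K$ for some $w\in U(R)$.

Let $T=\Spec A(g)=\Aff^1_K\times_{\cX}U$. The isomorphism $g(0)\cong p(w)_K$ defines a point $\tau\in T(K)$ over $t=0$. Since $T\to\Aff^1_K$ is smooth, the implicit function theorem gives points $\tau_n\in T(K)$ over $t=\pi^n$, for $n\gg0$, which converge $\pi$-adically to $\tau$. Their images $w_n\in U(K)$ converge to $w$. As $B$ is finitely generated over $\Lambda$, we have $w_n\in U(R)$ for $n\gg0$. The isomorphisms $p(w_n)_K\cong g(\pi^n)\cong x$ make $\xi_n=p(w_n)$ a model of $x$.

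We have $T\times_{\Aff^1_K}T=T\times_{\cX}U=T\times_U\cR$. So the pullback of $c$ along the second projection is a finite sum $\sum h_i\otimes c_i$, with $h_i\in A(g)$ and $c_i\in C$. The fiber of the first projection over $\tau_n$ has coordinate ring
$$A(g(\pi^n))=A(x)=K\otimes_{w_n,B}C,$$
and $A(\xi_n)=R\otimes_{w_n,B}C$ sits inside it. Restricting \eqref{eq-witness} to this fiber gives
$$1=\alpha+\sum_i\pi^nh_i(\tau_n)\otimes c_i.$$
Each sequence $h_i(\tau_n)$ converges, so $\pi^nh_i(\tau_n)\in\fm$ for $n\gg0$. Hence $1\in\fm A(\xi)+\fm A(\xi_n)$. By Theorem \ref{thm-linear}, the models $\xi$ and $\xi_n$ are not joined, a contradiction.
\end{proof}

The three remaining theorems follow.

\medskip\noindent{\bf Theorem \ref{thm-theta}.} {\em An S-complete, universally closed morphism $f:\cX\to\cY$ of finite type with affine diagonal is $\Theta$-reductive.}

\begin{proof}
Suppose given $\Theta_R\to\cY$ and a lift to $\cX$ over $\Theta_R\setminus0$. The stack $\cX'=\cX\times_{\cY}\Theta_R$ is of finite type over $R$ with affine diagonal. The lift is a section $(\xi,g)$ of $\cX'\to\Theta_R$ over $\Theta_R\setminus0$.

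The stack $\Theta_R$ is S-complete over $R$, since line bundles and their sections extend over the origin of the test stack. Hence $\cX'$ is S-complete over $R$. The morphism $\cX'\to\Theta_R$ is closed, so the closure of $g(0)$ has a point over $0\in\Theta_R$. By Corollary \ref{cor-limit}, $g(0)$ has a limit. Proposition \ref{prop-theta} extends $(\xi,g)$ to a morphism $\Theta_R\to\cX'$. By uniqueness of extensions of maps to $\Theta_R$, this is again a section.
\end{proof}

\noindent{\bf Theorem \ref{thm-proper}.} {\em Conditions {\upshape (E)} and {\upshape (J)} hold if and only if $\cX$ is S-complete and $\Theta$-reductive and all of its $K$-points have limits. Over a $\QQ$-scheme, this is equivalent to the existence of a proper good moduli space. Over an algebraically closed field $k$, it suffices to test $R=k[[\pi]]$.}

\begin{proof}
Assume (E) and (J). Then $\cX$ is S-complete by Theorem \ref{thm-generic}, all $K$-points have limits by Proposition \ref{prop-limits}, and $\cX$ is $\Theta$-reductive by Proposition \ref{prop-theta}. The converse is immediate. The second assertion now follows from Theorem \ref{thm-ahh}. The third follows from Remark \ref{rem-k} and the last sentence of Proposition \ref{prop-limits}.
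\end{proof}

For a closed substack $\cZ\subseteq\cX_R$, the set $F(\cZ)$ consists of the points whose closure in their geometric fiber over $\Spec R$ meets $\cZ$ \cite[Def.~6.3]{ae}. It is closed whenever $\cX_R$ has a good moduli space \cite[Lem.~6.5]{ae}.

\medskip\noindent{\bf Theorem \ref{thm-separated}.} {\em Over a $\QQ$-scheme, the following are equivalent: {\upshape (i)} $\cX$ has a separated good moduli space; {\upshape (ii)} {\upshape (J)} holds and all the sets $F(\cZ)$ are closed; {\upshape (iii)} {\upshape (J)} holds and having a limit is stable under specialization in $\cX_K$.}

\begin{proof}
Good moduli spaces are stable under base change. So (i) implies (ii), by Theorem \ref{thm-ahh} and the fact just recalled.

Assume (ii). Let $x$ have a limit, let $z$ lie in its closure in $\cX_K$, and let $\cZ$ be the closure of $z$ in $\cX_R$. The closed set $F(\cZ)$ contains $x$, so it meets the closed fiber by Corollary \ref{cor-limit}. By the definition of $F(\cZ)$, the substack $\cZ$ then meets the closed fiber. Thus $z$ has a limit, which proves (iii).

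Assume (iii). Then $\cX$ is S-complete by Theorem \ref{thm-generic}. For any $(\xi,g):\Theta_R\setminus0\to\cX$, the point $g(1)$ has a limit, and hence so does $g(0)$. By Proposition \ref{prop-theta}, $\cX$ is $\Theta$-reductive. Theorem \ref{thm-ahh} gives (i).
\end{proof}

Two examples, over an algebraically closed field of characteristic zero, show that the hypotheses of Theorem \ref{thm-proper} cannot be relaxed in the most obvious ways.

\begin{example}\label{ex-strata}
Let $\cX=(\PP^1\times[\Aff^1/\GG_m])\setminus\{(0,0)\}$. Then $\cX_0=\PP^1$ is dense and proper, so (E) holds for $d=0$. Condition (J) holds with $\cU=\cX_0$. Indeed, a $K$-point of $\PP^1$ specializing to $0$ has only one model in $\cX$. The models of any other $K$-point lie in $(\PP^1\setminus0)\times[\Aff^1/\GG_m]$, which has a separated good moduli space. So $\cX$ is S-complete.

However, $F(\cX_1)=(\PP^1\setminus0)\times[\Aff^1/\GG_m]$ is not closed, so $\cX$ has no good moduli space. Here (E) fails on $\cX_1=(\PP^1\setminus0)\times B\GG_m$.
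\end{example}

\begin{example}
In (J) it is not enough to ask that the special fibers of the two models have a common specialization. Let $N\subseteq\mathrm{PGL}_2$ be the normalizer of a maximal torus. The stack $[\PP^1/N]$ has a single closed point, whose stabilizer is $\GG_m$, and all of its $K$-points have limits. It has no good moduli space, since $\PP^1$ is not affine.
\end{example}

We close by translating Theorem \ref{thm-proper} into equivariant geometry.

\begin{cor}
Let $k$ be algebraically closed of characteristic zero, and let $R=k[[\pi]]$. Let a connected reductive group $G$ act on a normal separated variety $X$. Choose $G$-invariant dense open subsets $X^\circ\subseteq X$ and $X_d^\circ\subseteq\{x\mid\dim G_x=d\}$. Then $X$ has a good quotient which is a proper algebraic space if and only if:
\begin{enumeratei}
\item every $K$-point of every $X_d^\circ$ can be moved into $X(R')$ by an element of $G(K')$, for some extension $R'$ of $R$ with fraction field $K'$; and
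\item if $x\in X(R)$ has generic point in $X^\circ$, and $\lambda:\GG_m\to G$ is such that $x'=\lambda(\pi)x$ lies in $X(R)$, then the limits $\lim_{s\to0}\lambda(s)x(0)$ and $\lim_{t\to0}\lambda(t)^{-1}x'(0)$ exist in $X$ and are equal.
\end{enumeratei}
\end{cor}

\begin{proof}
Good quotients of $X$ are the same as good moduli spaces of $[X/G]$ \cite[\S3]{ae}, and (i) is condition (E). All $G$-torsors over $R$ are trivial, and $G(K)=\bigcup_\lambda G(R)\lambda(\pi)G(R)$ by \cite{im}. So every pair of models in (J) is isomorphic to a pair $x,x'$ as in (ii).

Let $Y=\Spec R[s,t]/(st-\pi)$. The pair $x,x'$ defines an equivariant morphism $\psi:Y^\circ\to X$, equal to $\lambda(s)x$ where $s\neq0$ and to $\lambda(t)^{-1}x'$ where $t\neq0$. A section over $Y^\circ$ of a $G$-torsor on $Y$ extends, by \eqref{eq-hartogs}. Hence the models are joined if and only if $\psi$ extends to $Y$.

If $\psi$ extends, both limits equal the image of the origin. Conversely, suppose both limits equal $q$. By Sumihiro's theorem \cite{sumihiro}, $q$ has a $\lambda$-invariant affine open neighborhood. This neighborhood contains $x(0)$ and $x'(0)$, hence all of $\psi(Y^\circ)$. So $\psi$ extends by \eqref{eq-hartogs}. Thus (ii) is condition (J), and Theorem \ref{thm-proper} applies.
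\end{proof}

\end{document}
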